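\documentclass[12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\LL}{\mathcal L(\overline X)}

\begin{document}
\title[Calder\'on--Mityagin couples of Lorentz spaces]{A description of Calder\'on--Mityagin couples of quasi-Banach Lorentz spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all Calder\'on--Mityagin couples of Lorentz spaces $L^{p,q}(0,\infty)$, $0<p,q\le\infty$. If $p_0\ne p_1$, then $(L^{p_0,q_0},L^{p_1,q_1})$ is such a couple exactly when each of its spaces is normable or is a Lebesgue space. If $p_0=p_1$ and $q_0\ne q_1$, the condition is that $p_0>1$ and $\max(q_0,q_1)\ge1$. In these cases all interpolation spaces are given by the real $K$-method. In every other case, for instance for weak $L^1$ and $L^\infty$, some interpolation space is not $K$-monotone. As an application, Cwikel's theorem on couples of real interpolation spaces fails for quasi-Banach lattices.
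\end{abstract}
\maketitle

\section{Introduction}

Estimates for linear operators in analysis often come as a pair of endpoint bounds in Lorentz spaces. To use such bounds fully, one needs to know all interpolation spaces of the corresponding couple. The simplest situation occurs when the Peetre $K$-functional carries all the information, that is, when the inequality $K(\cdot,g)\le K(\cdot,f)$ guarantees that $g=Tf$ for an operator $T$ bounded on both spaces. Such couples are named after Calder\'on \cite{Cal} and Mityagin \cite{Mit}, who showed that $(L^1,L^\infty)$ is one of them.

For normable Lorentz spaces the picture has long been clear. Lorentz and Shimogaki \cite{LS} treated $(L^p,L^\infty)$, and Sparr \cite{Sp} treated weighted $L^p$-spaces. Cwikel \cite{Cw} proved that, for every Banach couple $\overline A$, the couple $(\overline A_{\theta_0,q_0},\overline A_{\theta_1,q_1})$ with $0<\theta_i<1$ and $1\le q_i\le\infty$ has the Calder\'on--Mityagin property; see also \cite{DO}. This covers $(L^{p_0,q_0},L^{p_1,q_1})$ for $1<p_i<\infty$ and $q_i\ge1$. Kalton \cite{Ka93} studied general rearrangement invariant Banach couples.

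Outside the normable range, most of the work has concerned Lebesgue spaces. The couple $(L^p,L^q)$ on $(0,\infty)$ has the Calder\'on--Mityagin property for all $0<p<q\le\infty$; see Sparr \cite{Sp} and Cadilhac, Sukochev and Zanin \cite{CSZ}. Astashkin, Cwikel and Nilsson \cite{ACN} proved that $(\ell^p,\ell^q)$ has it only for $q\ge1$. Astashkin and Nilsson \cite{AN} showed that the description of $K$-monotone spaces by the real method, due to Brudnyi and Krugljak \cite{BK}, holds for $L$-convex lattice couples, and so for all Lorentz couples. This leaves the question of which Lorentz couples have only $K$-monotone interpolation spaces. To our knowledge it has not been answered, even for weak $L^1$ and $L^\infty$.

The purpose of this paper is to answer this question for all values of the four exponents. The answer is Theorem \ref{main}. For $p_0\ne p_1$ it says that the couple has the Calder\'on--Mityagin property if and only if each of its two spaces is normable or is a Lebesgue space. For $p_0=p_1$ the property holds if and only if $p_0>1$ and at least one of the spaces is normable.

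We now outline the contents. Section \ref{prel} fixes the notation, and Section \ref{aux} reduces the problem to dyadic step functions.

In Section \ref{pos} we construct the operators. We use the splitting into a ``head'' and a ``tail'' that goes back to \cite{Cw}; see also \cite{Ka93,CSZ}. The new case is $(L^p,L^{r,s})$ with $p<1<r$ and $1\le s\ne r$. The averaging operators of the Banach theory are unbounded on $L^p$, and we replace them by means of finitely many independent samples. The known cases take only a few more lines, so we include them.

In Section \ref{ops} we study an arbitrary bounded operator on $L^{p,q}$, where $p\le1$ and $q\ne p$. One consequence is that such an operator maps indicator functions into $L^p$. Automatic boundedness of this kind goes back to Kalton's work on non-locally convex symmetric spaces \cite{Ka80,Ka85}, and we claim no priority for that consequence. Our argument is probabilistic. It includes weak $L^1$, and it gives an estimate for several sets at once, which we need when $p_0=p_1$.

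Section \ref{neg} contains the counterexamples, and Section \ref{descr} the classification. Some consequences are collected in Section \ref{appl}.

\section{Preliminaries}\label{prel}

\subsection{Lorentz spaces}
All functions are real and measurable on $(0,\infty)$, and $|A|$ is the Lebesgue measure of $A$. Put $d_f(\lambda)=|\{|f|>\lambda\}|$ and $f^*(t)=\inf\{\lambda:d_f(\lambda)\le t\}$. For $0<p<\infty$ and $0<q\le\infty$, the space $L^{p,q}$ has the quasi-norm
\[
\|f\|_{p,q}=\Big(q\int_0^\infty\big(\lambda d_f(\lambda)^{1/p}\big)^q\frac{d\lambda}{\lambda}\Big)^{1/q},
\qquad
\|f\|_{p,\infty}=\sup_{\lambda>0}\lambda d_f(\lambda)^{1/p}.
\]
We allow $p=\infty$ only together with $q=\infty$, and $L^{\infty,\infty}=L^\infty$. With this normalization $\|1_A\|_{p,q}=|A|^{1/p}$ and $\|f\|_{p,\infty}\le\|f\|_{p,q}$.

We write $a\lesssim b$ if $a\le Cb$, and $a\approx b$ if both $a\lesssim b$ and $b\lesssim a$. Outside Section \ref{neg} the constants depend only on the exponents.

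We use the following standard facts (see \cite[Chapters 1 and 5]{BL}). First,
\[
\|f\|_{p,q}\approx\big\|(2^{n/p}f^*(2^n))_{n\in\Z}\big\|_{\ell^q}.
\]
The spaces $L^{p,q}$ increase with $q$ and have the Fatou property. An operator bounded on $L^a$ and on $L^b$ is bounded on $L^{p,q}$ whenever $0<a<p<b\le\infty$. Finally, $L^{p,q}$ is normable exactly when $p=q=1$, or $p>1$ and $q\ge1$.

We call $L^{p,q}$ \emph{admissible} if it is normable or if $p=q$.

\subsection{Interpolation of quasi-Banach couples}
Throughout, $\overline X=(X_0,X_1)$ with $X_i=L^{p_i,q_i}$. Put $\Delta=X_0\cap X_1$, $\Sigma=X_0+X_1$ and
\[
K(t,f)=\inf\{\|f_0\|_{X_0}+t\|f_1\|_{X_1}:f=f_0+f_1\}.
\]
Let $\LL$ be the quasi-Banach space of linear operators on $\Sigma$ that are bounded on both $X_0$ and $X_1$. An \emph{interpolation space} is a quasi-Banach space $X$ with continuous inclusions $\Delta\subset X\subset\Sigma$ that is invariant under $\LL$. It is \emph{$K$-monotone} if $f\in X$, $g\in\Sigma$ and $K(\cdot,g)\le K(\cdot,f)$ imply $g\in X$. It is a \emph{$K$-space} if its quasi-norm is equivalent to $\|K(\cdot,f)\|_E$ for some quasi-Banach function lattice $E$ on $(0,\infty)$, and it consists of all $f\in\Sigma$ with $K(\cdot,f)\in E$.

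The couple is a \emph{Calder\'on--Mityagin couple} if $K(\cdot,g)\le K(\cdot,f)$ implies $g=Tf$ for some $T\in\LL$. It is a \emph{uniform} one if the norm of $T$ can be bounded independently of $f$ and $g$.

We need two known results.

\begin{theorem}[\cite{ACN}]\label{thACN}
Let $0<q_0<q_1\le\infty$. If $q_1\ge1$, then $(\ell^{q_0},\ell^{q_1})$ is a uniform Calder\'on--Mityagin couple. If $q_1<1$, it is not a Calder\'on--Mityagin couple.
\end{theorem}

\begin{theorem}[{\cite[Section 7]{AN}}]\label{thAN}
If both lattices of a quasi-Banach lattice couple are $r$-convex for some $r>0$, then every $K$-monotone intermediate quasi-Banach lattice is a $K$-space.
\end{theorem}

Theorem \ref{thAN} applies to Lorentz couples, because the $1/r$-convexification $L^{p/r,q/r}$ of $L^{p,q}$ is normable for small $r$.

\section{Auxiliary results}\label{aux}

Let $I_n=[2^n,2^{n+1})$ for $n\in\Z$. A \emph{step function} is a function $h=\sum_nh_n1_{I_n}$. For such a function put $\alpha^i(h)=(2^{n/p_i}h_n)_n$, $i=0,1$. We shall often use that a matrix with entries $O(2^{-\gamma|m-n|})$, $\gamma>0$, is bounded on every $\ell^q(\Z)$, $0<q\le\infty$.

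\begin{lemma}\label{dyadic}
\textup{(a)} If the sets $A_n$ are disjoint and $2^{n-2}\le|A_n|\le2^n$, then
\[
\Big\|\sum_nh_n1_{A_n}\Big\|_{p,q}\approx\|(2^{n/p}h_n)_n\|_{\ell^q}.
\]
\textup{(b)} For a step function $h$,
\[
K(t,h)\approx\inf_{N\subset\Z}\big(\|\alpha^0(h)1_N\|_{\ell^{q_0}}+t\|\alpha^1(h)1_{\Z\setminus N}\|_{\ell^{q_1}}\big).
\]
\textup{(c)} If $\gamma=1/p_0-1/p_1>0$, then $K(2^{m\gamma},h)\approx P_m(h)+2^{m\gamma}Q_m(h)$ for $m\in\Z$, where
\[
P_m(h)=\|\alpha^0(h)1_{\{n\le m\}}\|_{\ell^{q_0}},\qquad Q_m(h)=\|\alpha^1(h)1_{\{n\ge m\}}\|_{\ell^{q_1}}.
\]
\end{lemma}

\begin{proof}
(a) The case $p=\infty$ is trivial. Otherwise, the function $y=\sum h_n1_{A_n}$ satisfies $y^*(2^{n-3})\ge|h_n|$ and $y^*(2^{n+1})\le\sup_{k>n}|h_k|$. The first inequality gives the lower estimate. The second gives the upper one, by the remark on matrices above.

(b) The upper estimate follows from (a). Conversely, let $h=y_0+y_1$. For each $n$, one of $|y_0|$ and $|y_1|$ is at least $|h_n|/2$ on half of $I_n$. Let $N$ consist of the $n$ for which this is true of $y_0$, and apply (a).

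(c) This is Holmstedt's formula. For the upper estimate take $N=\{n\le m\}$ in (b). For the lower one, fix any $N$. If $n\le m$ and $n\notin N$, then
\[
|\alpha^0_n(h)|\le2^{(n-m)\gamma}\,2^{m\gamma}\|\alpha^1(h)1_{\Z\setminus N}\|_{\ell^\infty}.
\]
If $n\ge m$ and $n\in N$, then $2^{m\gamma}|\alpha_n^1(h)|\le2^{(m-n)\gamma}\|\alpha^0(h)1_N\|_{\ell^\infty}$. It remains to sum two geometric series.
\end{proof}

\begin{lemma}\label{step}
Let $f\in\Sigma$ and $\tilde f=\sum_nf^*(2^n)1_{I_n}$. There are $U,V\in\LL$ of norm $\lesssim1$ with $Uf=\tilde f$ and $V\tilde f=f$.
\end{lemma}

\begin{proof}
Between any two sets of finite positive measure there is a map that preserves normalized Lebesgue measure. All maps $\tau_n,\tau_n'$ below are of this kind.

If $f^*(2^n)>0$, choose $C_n\subset\{|f|>f^*(2^n)/2\}$ with $|C_n|=2^n$, and put $A_n=C_n\setminus\bigcup_{k\le n-2}C_k$. Then $|A_n|\ge2^{n-1}$, and no point lies in more than two of the sets $A_n$. Take $\tau_n:I_n\to A_n$. Set $Ux=f^*(2^n)\,(x/f)\circ\tau_n$ on these $I_n$, and $Ux=0$ elsewhere. Then $Uf=\tilde f$ and $d_{Ux}(\lambda)\le4d_x(\lambda/2)$.

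The sets $D_n=\{f^*(2^{n+1})<|f|\le f^*(2^n)\}$ and $D=\{0<|f|\le f^*(\infty)\}$ partition the support of $f$, and $|D_n|\le2^{n+1}$. Take $\tau'_n:D_n\to I_n$. Set $Vx=(f/f^*(2^n))\,x\circ\tau_n'$ on $D_n$, $Vx=(f/\tilde f)x$ on $D$, and $Vx=0$ elsewhere. Then $V\tilde f=f$ and $d_{Vx}\le3d_x$.
\end{proof}

The next lemma is the usual monotone coupling. Reversing the order of $\Z$ gives its version for tails, which we use as well.

\begin{lemma}\label{coupling}
Let $a$ and $b$ be nonnegative sequences on $\Z$.

\textup{(a)} Suppose that $B_m:=\sum_{n\le m}b_n\le A_m:=\sum_{n\le m}a_n<\infty$ for all $m$. Then there are $\pi_{mn}\ge0$ with $\sum_n\pi_{mn}=b_m$ and $\sum_m\pi_{mn}\le a_n$, such that $\pi_{mn}>0$ implies $A_{n-1}<B_m$ and $n\le m$.

\textup{(b)} Suppose that $1\le q\le\infty$ and $\|b1_{\{n\le m\}}\|_{\ell^q}\le\|a1_{\{n\le m\}}\|_{\ell^q}<\infty$ for all $m$. Then there is a nonnegative matrix $M$ of norm at most $2$ on $\ell^q$, with $Ma=b$ and $M_{mn}=0$ for $n>m$.
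\end{lemma}

\begin{proof}
In (a), let $\pi_{mn}$ be the length of $(B_{m-1},B_m]\cap(A_{n-1},A_n]$.

In (b), for $q<\infty$, apply (a) to $(a_n^q)$ and $(b_n^q)$. Put $M_{mn}=\pi_{mn}b_m^{1-q}/a_n$ if $\pi_{mn}>0$, and $M_{mn}=0$ otherwise. Then $Ma=b$. Jensen's inequality gives $|(Mx)_m|^q\le\sum_n\pi_{mn}|x_n/a_n|^q$, so $\|M\|\le1$. For $q=\infty$ and $b_m>0$, choose $n\le m$ with $a_n\ge b_m/2$, and let $b_m/a_n$ be the only nonzero entry of the $m$th row.
\end{proof}

\begin{lemma}\label{orbit}
Suppose that every interpolation space for $\overline X$ is $K$-monotone. If $K(\cdot,g)\le CK(\cdot,f)$ for some $C$, then $g=Tf+w$ with $T\in\LL$ and $w\in\Delta$.
\end{lemma}

\begin{proof}
The map $(T,w)\mapsto Tf+w$ from $\LL\oplus\Delta$ to $\Sigma$ is bounded. Its range, with the quotient quasi-norm, is an interpolation space that contains $f$.
\end{proof}

\section{Construction of operators for admissible spaces}\label{pos}

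We begin with the substitute for averaging.

\begin{lemma}\label{sampling}
Let $I$ and $J$ be bounded intervals with normalized Lebesgue measures, and let $N\ge1$ be an integer. There is a positive operator $R$ from functions on $J$ to functions on $I$ such that $R1=1$,
\[
\|Rx\|_p\le N^{1/p-1}\|x\|_p\quad(0<p\le1),
\]
and
\[
\Big\|Rx-\int_Jx\Big\|_v\le2N^{-\beta(v)}\|x\|_v\quad(1<v<\infty),
\]
where $\beta(v)=\min(1/v,1-1/v)$.
\end{lemma}

\begin{proof}
Let $\sigma_1,\dots,\sigma_N:I\to J$ be independent uniformly distributed random variables, and put $Rx=N^{-1}\sum_jx\circ\sigma_j$. The first estimate follows from the $p$-triangle inequality. The operator $x\mapsto Rx-\int_Jx$ has norm at most $N^{-1/2}$ on $L^2$, and at most $2$ on $L^1$ and $L^\infty$. The Riesz--Thorin theorem gives the second estimate.
\end{proof}

\begin{theorem}\label{positive}
If $p_0\ne p_1$ and both spaces are admissible, then $\overline X$ is a uniform Calder\'on--Mityagin couple.
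\end{theorem}

\begin{proof}
Assume that $p_0<p_1$, and put $\gamma=1/p_0-1/p_1$. By Lemma \ref{step} we may suppose that $f$ and $g$ are nonnegative nonincreasing step functions. After dividing $g$ by a constant, Lemma \ref{dyadic}(c) gives
\[
P_m(g)+2^{m\gamma}Q_m(g)\le P_m(f)+2^{m\gamma}Q_m(f),\qquad m\in\Z.
\]
Let $\mathcal A=\{m:P_m(g)\le P_m(f)\}$, $g'=\sum_{m\in\mathcal A}g_m1_{I_m}$ and $g''=g-g'$. For $m\notin\mathcal A$ we have $Q_m(g)\le Q_m(f)$. Since $P_m$ increases and $Q_m$ decreases with $m$,
\begin{equation}\label{headtail}
P_m(g')\le P_m(f),\qquad Q_m(g'')\le Q_m(f)\qquad\text{for all }m\in\Z.
\end{equation}
We shall find $T',T''\in\LL$ of norm $\lesssim1$ with $T'f=g'$ and $T''f=g''$.

\emph{Two types of operators.} Let $\langle x\rangle_n$ be the mean of $x$ over $I_n$. The projection
\[
\Pi x=\sum_n\langle x\rangle_n1_{I_n}
\]
is a contraction on $L^1$ and $L^\infty$. Hence it is bounded on every $L^{p,q}$ with $p>1$.

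Next, let $h\ge0$ be a step function, let $0<u<\infty$, and suppose that $\pi_{mn}\ge0$ satisfy
\[
\sum_n\pi_{mn}=2^mh_m^u,\qquad\sum_m\pi_{mn}\le2^{n+1}f_n^u.
\]
If $h_m>0$, split $I_m$ into intervals $I_{mn}$ of length $\pi_{mn}/h_m^u$. Choose disjoint intervals $J_{mn}\subset I_n$ of length $\pi_{mn}/(2f_n^u)$. Let $\tau_{mn}$ be the affine map of $I_{mn}$ onto $J_{mn}$. Put $Wx=(h_m/f_n)\,x\circ\tau_{mn}$ on $I_{mn}$, and $Wx=0$ elsewhere. Then $Wf=h$, and for $0<v<\infty$
\begin{equation}\label{W}
\|W\|_{L^v\to L^v}^v\le2\sup(h_m/f_n)^{v-u},\qquad\|W\|_{L^\infty\to L^\infty}\le\sup h_m/f_n.
\end{equation}
Both suprema are taken over the pairs with $\pi_{mn}>0$.

\emph{Construction of $T'$ when $p_0>1$.} Here $q_0\ge1$. By \eqref{headtail} and Lemma \ref{coupling}(b), there is a lower triangular matrix $M$ with $M\alpha^0(f)=\alpha^0(g')$. Put
\[
T'x=\sum_m1_{I_m}\sum_{n\le m}M_{mn}2^{(n-m)/p_0}\langle x\rangle_n.
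\]
Then $T'f=g'$ and $\alpha^0(T'x)=M\alpha^0(\Pi x)$. In the coordinates $\alpha^1$ the matrix becomes $M_{mn}2^{-(m-n)\gamma}$. By Lemma \ref{dyadic}(a), $T'$ is bounded on both spaces.

\emph{Construction of $T'$ when $X_0=L^p$, $p\le1$.} Apply Lemma \ref{coupling}(a) with $a_n=2^{n+1}f_n^p$ and $b_m=2^m(g_m')^p$. We claim that $\pi_{mn}>0$ implies $g_m^p\le4f_n^p$. Indeed, let $m\in\mathcal A$ and $g_m^p>4f_n^p$. Since $f$ is nonincreasing,
\[
G:=\sum_{k\le m}2^kg_k^p\le\sum_{k\le m}2^kf_k^p\le\sum_{k<n}2^kf_k^p+2^{m+1}f_n^p\le\frac{A_{n-1}}2+\frac G2.
\]
Thus $B_m\le G\le A_{n-1}$, and so $\pi_{mn}=0$. By \eqref{W}, the operator $T'=W$ with $h=g'$ and $u=p$ is bounded on $L^p$ and on $L^\infty$. Hence it is bounded on $X_1$.

\emph{Construction of $T''$ when $X_1=L^\infty$.} Now \eqref{headtail} gives $g''\le f$, so a multiplication operator suffices.

\emph{Construction of $T''$ when $X_1=L^r$, $r\le1$.} In this case $X_0=L^p$ with $p<r$. The function $g''1_{\{g\le f\}}$ is obtained by a multiplication operator. For $h=g''1_{\{g>f\}}$ apply the tail version of Lemma \ref{coupling}(a) to $(2^nf_n^r)$ and $(2^mh_m^r)$. If $\pi_{mn}>0$, then $n\ge m$ and $h_m>f_m\ge f_n$. By \eqref{W} with $u=r$, the operator $W$ is bounded on $L^r$ and on $L^p$.

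\emph{Construction of $T''$ when $X_1=L^{r,s}$, $1<r<\infty$, $s\ge1$.} The tail version of Lemma \ref{coupling}(b) gives an upper triangular matrix $M$ with $M\alpha^1(f)=\alpha^1(g'')$. Its entries lie in $[0,2]$. For $d\ge0$ put
\[
S_dx=\sum_mM_{m,m+d}\,2^{d/r}\langle x\rangle_{m+d}1_{I_m}.
\]
The positive operator $S=\sum_{d\ge0}S_d$ is bounded on $X_1$, and $Sf=g''$. If $p_0>1$, it is also bounded on $X_0$, because in the coordinates $\alpha^0$ its matrix is $M_{mn}2^{-(n-m)\gamma}$. Then we take $T''=S$.

It remains to treat $X_0=L^p$ with $p\le1$. Let $N_d=\lceil2^{d\gamma p/2}\rceil$. Let $R_{m,d}$ be the operator of Lemma \ref{sampling} from $I_{m+d}$ to $I_m$, with $N=N_d$. Define
\[
T_dx=\sum_mM_{m,m+d}\,2^{d/r}\,1_{I_m}R_{m,d}(x|_{I_{m+d}}),\qquad T''=\sum_{d\ge0}T_d.
\]
The operators $T_d$ and $S_d$ agree on step functions, so $T''f=g''$. For fixed $d$, different terms of $T_d$ have disjoint sources and disjoint targets. Passing from normalized to Lebesgue measure, we get
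\[
\|T_d\|_{L^p\to L^p}\le2\cdot2^{d/r-d/p}N_d^{1/p-1}\lesssim2^{-d\gamma/2}.
\]
Therefore $T''$ is bounded on $L^p$. In the same way, for $1<v<\infty$,
\[
\|T_d-S_d\|_{L^v\to L^v}\le4\cdot2^{d(1/r-1/v)}\,2^{-d\gamma p\beta(v)/2}.
\]
The right side is summable in $d$ when $v$ is close enough to $r$. Choose two such values $v_0<r<v_1$ and interpolate. It follows that the partial sums of $\sum_d(T_d-S_d)$ are uniformly bounded on $L^{r,s}$. Hence so are the partial sums of $\sum_dT_d$. These operators are positive, and the Fatou property shows that $T''$ is bounded on $X_1$.
\end{proof}

\section{Operators on $L^{p,q}$ for $p\le1$}\label{ops}

Suppose first that $0<p\le1$ and $p<q\le\infty$, and let $T$ have norm at most $1$ on $L^{p,q}$. Given a set $A$ of finite positive measure, split it into $m$ sets $E_1,\dots,E_m$ of equal measure, and put
\[
v=|A|^{-1/p}T1_A,\qquad u_i=|A|^{-1/p}T1_{E_i}.
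\]
Then $v=\sum_iu_i$, and
\begin{equation}\label{weak}
d_v(\lambda)\le\lambda^{-p},\qquad d_{u_i}(\lambda)\le m^{-1}\lambda^{-p}.
\end{equation}
We first show that $v$ cannot be made up of very small values of the $u_i$.

\begin{lemma}\label{small}
For all $\delta,\eta>0$ there is $\varepsilon\in(0,1/2]$, depending only on $p,q,\delta,\eta$, such that for all large $m$ the set
\[
Z=\Big\{|v|>\delta,\quad\sum_i|u_i|1_{\{|u_i|>\varepsilon\}}<\frac{|v|}4\Big\}
\]
has measure at most $\eta$.
\end{lemma}

\begin{proof}
Let $J\ge1$ be an integer. Let $\xi$ take the value $2^j$ with probability $2^{-j}$ for $1\le j\le J$, and the value $0$ otherwise. Then $\E\xi=J$ and $\E\xi^2\le2^{J+1}$. Let $\kappa_J$ be the $L^{p,q}$ quasi-norm of $\xi$. We have $\Prob(\xi>\lambda)\le2/\lambda$ and $\xi\le2^J$. So $\kappa_J\lesssim1$ if $p<1$, and $\kappa_J\lesssim J^{1/q}$ if $p=1$. In both cases $\kappa_J/J\to0$.

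Take independent copies $\xi_i$ of $\xi$, and put $x=|A|^{-1/p}\sum_i\xi_i1_{E_i}$. By the law of large numbers, $\|x\|_{p,q}^p\le2\kappa_J^p$ with probability $1-o(1)$ as $m\to\infty$.

Fix $\omega\in Z$, and evaluate all functions at $\omega$. Write $Tx=Y+Y'$, where $Y$ is the sum of the terms $\xi_iu_i$ with $|u_i|\le\varepsilon$. By the definition of $Z$,
\[
|\E Y|\ge\tfrac34J|v|,\qquad\E|Y'|\le\tfrac14J|v|.
\]
The variance of $Y$ is at most $2^{J+1}Q$, where $Q=\sum_iu_i^21_{\{|u_i|\le\varepsilon\}}$. If $|Y'|\le J|v|/2$ and $|Y-\E Y|\le J|v|/8$, then $|Tx|\ge J|v|/8$. The inequalities of Markov and Chebyshev therefore give
\[
\Prob\big(|Tx(\omega)|>J\delta/8\big)\ge\tfrac12-2^{J+7}\delta^{-2}Q(\omega).
\]
By \eqref{weak}, $\int Q\le\int_0^\varepsilon2\lambda^{1-p}\,d\lambda\le2\varepsilon$ and $|Z|\le\delta^{-p}$. Integrate over $Z$, and use the weak type bound for $Tx$ on the event $\|x\|_{p,q}^p\le2\kappa_J^p$. We obtain
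\[
\tfrac12|Z|\le2^{J+8}\delta^{-2}\varepsilon+2\Big(\frac{8\kappa_J}{J\delta}\Big)^p+\delta^{-p}o(1).
\]
Now choose first $J$, then $\varepsilon$, and then $m$.
\end{proof}

\begin{proposition}\label{several}
Let $0<p\le1$ and $p<q\le\infty$. For every $\Lambda\ge1$ there is $\rho(\Lambda)\in(0,1)$ with the following property. Let $T$ have norm at most $1$ on $L^{p,q}$, let $n\le\Lambda$, and let $A_1,\dots,A_n$ be disjoint sets of finite positive measure with $|A_{k+1}|\le\rho(\Lambda)|A_k|$. Put $v_k=|A_k|^{-1/p}T1_{A_k}$. Then, for every set $B$ with $|B|\le\Lambda$,
\[
\sum_{k=1}^n\int_B\min(|v_k|,\Lambda)^p\le C(p,q)\,n^{p/q}.
\]
\end{proposition}

\begin{proof}
Take $\varepsilon$ from Lemma \ref{small} for $\delta=\Lambda^{-2/p}$ and $\eta=\Lambda^{-1-p}$. Put
\[
L=\Lambda^{1+1/p},\qquad H=L/\varepsilon\ge2,\qquad R=H^2,\qquad\rho(\Lambda)=R^{-p}.
\]
Split each $A_k$ into $m$ equal parts $E_{ki}$, with $m$ large, and let $u_{ki}$ and $Z_k$ be as above. Let $w_k=\min(|v_k|,\Lambda)$ on $\{|v_k|>\delta\}\setminus Z_k$, and $w_k=0$ elsewhere. By the choice of $\delta$ and $\eta$, it is enough to estimate $\Theta=\sum_k\int_Bw_k^p$, since the discarded parts contribute at most $2$. As $p\le1$,
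\begin{equation}\label{mass}
\sum_{k,i}|u_{ki}|^p1_{\{|u_{ki}|>\varepsilon\}}\ge4^{-p}\sum_kw_k^p,\qquad\sum_kw_k^p\le L^p.
\end{equation}

Let $\xi_{ki}$ be independent symmetric random variables with $|\xi_{ki}|\le R$ and
\[
\Prob(|\xi_{ki}|>t)=\min(1,t^{-p}),\qquad0<t<R.
\]
Put $x=\sum_{k,i}\xi_{ki}|A_k|^{-1/p}1_{E_{ki}}$ and $\varphi(t)=\min(t^p,1)1_{\{t<R\}}$. By the Glivenko--Cantelli theorem, with probability $1-o(1)$ as $m\to\infty$,
\[
\lambda^pd_x(\lambda)\le2\sum_k\varphi(\lambda|A_k|^{1/p})\qquad\text{for all }\lambda>0.
\]
Consecutive arguments of $\varphi$ differ by a factor of at least $R$, so the last sum is $\lesssim1$. Its integral against $d\lambda/\lambda$ equals $n(1/p+\log R)$. Since $q>p$, on this event
\begin{equation}\label{xnorm}
\|x\|_{p,q}^p\lesssim(n\log H)^{p/q}.
\end{equation}

Now fix $\omega$ and $\lambda\in[L,LH]$. We have $\lambda/\varepsilon\le R$. So, if $|u_{ki}(\omega)|>\varepsilon$, then
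\[
\Prob(|\xi_{ki}u_{ki}(\omega)|>\lambda)=\min(1,\lambda^{-p}|u_{ki}(\omega)|^p).
\]
L\'evy's inequality, independence and \eqref{mass} give
\begin{align*}
\Prob(|Tx(\omega)|>\lambda)&\ge\tfrac12\Prob\big(\max_{k,i}|\xi_{ki}u_{ki}(\omega)|>\lambda\big)\\
&\ge\tfrac14\min\Big(1,\sum_{k,i}\Prob(|\xi_{ki}u_{ki}(\omega)|>\lambda)\Big)\ge4^{-1-p}\lambda^{-p}\sum_kw_k(\omega)^p.
\end{align*}
Multiply by $\lambda^p$, and integrate over $\omega\in B$ and over $[L,LH]$ against $d\lambda/\lambda$. This yields
\[
\Theta\log H\lesssim\E\int_L^{LH}\lambda^p\,|B\cap\{|Tx|>\lambda\}|\,\frac{d\lambda}\lambda.
\]
By H\"older's inequality the last integral is $\lesssim(\log H)^{1-p/q}\|x\|_{p,q}^p$. It is also bounded by a number independent of $m$, so the event where \eqref{xnorm} fails contributes $o(1)$. Hence $\Theta\log H\lesssim n^{p/q}\log H+o(1)$, and it remains to take $m$ large.
\end{proof}

Taking $n=1$ and $B=(0,\Lambda)$, and letting $\Lambda\to\infty$, we obtain the following.

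\begin{corollary}\label{indicator}
If $0<p\le1$, $p<q\le\infty$ and $T$ is bounded on $L^{p,q}$, then $\|T1_A\|_p\lesssim\|T\|\,|A|^{1/p}$ for every set $A$ of finite measure.
\end{corollary}

For $q<p$ there is a restriction of a different kind.

\begin{proposition}\label{equi}
Let $0<q<p<\infty$, and let $T$ be bounded on $L^{p,q}$. If the sets $E_j$ are disjoint, $|E_j|=1$ and $|B_j|\to0$, then $\int_{B_j}|T1_{E_j}|^p\to0$.
\end{proposition}

\begin{proof}
Put $v_j=T1_{E_j}$, and suppose that the claim fails. After passing to a subsequence, there are $c>0$ and numbers $H_j$ with
\[
\int_{B_j}\min(|v_j|,H_j)^p\ge4c,\qquad|B_{j+1}|\le\tau_j/2,\quad\text{where }\tau_j=cH_j^{-p}.
\]
Let $h=\sum_{j\le n}\epsilon_jv_j$ with independent random signs. If all signs except $\epsilon_j$ are fixed, then at each point one of the two values of $\epsilon_j$ gives $|h|\ge|v_j|$. Hence $\int_{B_j}\min(|h|,H_j)^p\ge2c$ with probability at least $1/2$. We can therefore fix signs for which this holds for at least $n/2$ indices $j$.

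For these $j$ we have $\int_{\tau_j}^{|B_j|}(h^*)^p\ge c$. The sets $D_j=\{i:I_i\cap(\tau_j,|B_j|)\ne\emptyset\}$ are disjoint, and $\sum_{i\in D_j}2^ih^*(2^i)^p\ge c$. Since $q<p$,
\[
\sum_{i\in D_j}\big(2^{i/p}h^*(2^i)\big)^q\ge c^{q/p}.
\]
Thus $\|h\|_{p,q}\gtrsim c^{1/p}n^{1/q}$. On the other hand, $\|h\|_{p,q}\le\|T\|n^{1/p}$. This is impossible for large $n$.
\end{proof}

\section{Couples with interpolation spaces that are not $K$-monotone}\label{neg}

In this section the constants may also depend on a fixed operator $T$ and a fixed function $w$. For a given $p$ we write $e_n=2^{-n/p}1_{I_n}$.

\begin{theorem}\label{off}
If $p_0\ne p_1$ and one of the spaces is not admissible, then some interpolation space for $\overline X$ is not $K$-monotone.
\end{theorem}

\begin{proof}
The order of the spaces is immaterial. Let $X_0=L^{p,q}$ be non-admissible, and let $X_1=L^{r,s}$. Put $u=\min(p,1)$ and $\gamma=|1/p-1/r|$. Then either $q<u$, or $u=p<q$.

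Let $\tilde e_k=e_{-k}$ if $r>p$, and $\tilde e_k=e_k$ if $r<p$. Thus $\|\tilde e_k\|_{X_0}=1$ and $\|\tilde e_k\|_{X_1}=2^{k\gamma}$. Fix $\theta>\max(1/u,1/q)$, put $\kappa=\theta-1/q$, and define
\[
F=\sum_{k\ge1}k^{-\theta}\tilde e_k,\qquad S=\sum_{j\ge0}2^{-j\kappa}\tilde e_{2^j}.
\]
Both functions have the form $h=\sum_{k\ge1}c_k\tilde e_k$, where each nonzero $c_k$ lies in $[k^{-\theta},k^{-\kappa}]$. Both series converge in $X_0$. By Lemma \ref{dyadic}(c), applied to the reversed couple if $r<p$,
\[
K(2^{-m\gamma},h)\approx\|(c_k)_{k\ge m}\|_{\ell^q}+\|(2^{(k-m)\gamma}c_k)_{k\le m}\|_{\ell^s},\qquad m\ge1.
\]
For both functions the first term is $\approx m^{-\kappa}$. The second is $\lesssim m^{-\kappa}$, because $m/k\le1+m-k$. For $t\ge1$ both $K$-functionals are $\approx1$. Hence
\begin{equation}\label{sameK}
K(\cdot,F)\approx K(\cdot,S).
\end{equation}

Put $\tau_m(h)=\|(c_k)_{k\ge m}\|_{\ell^u}$, so that
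\begin{equation}\label{tails}
\tau_m(F)\approx m^{1/u-\theta},\qquad\tau_m(S)\approx m^{1/q-\theta}.
\end{equation}
Let $\{h,h'\}=\{F,S\}$, and suppose that $h'=Th+w$ with $T\in\LL$ and $w\in\Delta$. We claim that
\begin{equation}\label{claim}
\tau_{2m}(h')\lesssim\tau_m(h)\qquad\text{for large }m.
\end{equation}

First, $\|T\tilde e_k\|_{p,u}\lesssim1$. For $q<u$ this follows from $L^{p,q}\subset L^{p,u}$, and for $u=p<q$ from Corollary \ref{indicator}. The space $L^{p,u}$ is $L^p$ if $p\le1$, and it is normable if $p>1$. In both cases the $u$-triangle inequality holds up to a constant. So $h'=y+z$, where
\[
z=T\sum_{k\ge m}c_k\tilde e_k,\qquad\|z\|_{p,u}\lesssim\tau_m(h),
\]
and
\[
y=w+T\sum_{k<m}c_k\tilde e_k,\qquad\|y\|_{X_1}\lesssim2^{m\gamma}.
\]
Let $k\ge2m$ be an index at which the coefficient $c_k'$ of $h'$ is nonzero. If $|y|\ge h'/2$ on half of the support of $\tilde e_k$, then $\|y\|_{X_1}\gtrsim k^{-\theta}2^{k\gamma}$. For large $m$ this is impossible. Thus $|z|\ge h'/2$ on half of each such support, and Lemma \ref{dyadic}(a) gives \eqref{claim}.

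By \eqref{tails}, the estimate \eqref{claim} fails for $(h,h')=(F,S)$ if $q<u$. It fails for $(h,h')=(S,F)$ if $q>u$. In view of \eqref{sameK} and Lemma \ref{orbit}, the theorem follows.
\end{proof}

\begin{theorem}\label{diag}
If $p_0=p_1\le1$ and $q_0\ne q_1$, then some interpolation space for $\overline X$ is not $K$-monotone.
\end{theorem}

\begin{proof}
Write $p=p_0$, assume that $q_0<q_1$, and fix $\theta$ with $1/q_1<\theta<1/q_0$. Let $(s_k)$ and $(t_k)$ be injective sequences of integers, to be chosen below. Put
\[
f=\sum_{k\ge1}k^{-\theta}e_{s_k},\qquad g=\sum_{k\ge1}k^{-\theta}e_{t_k}.
\]
Both functions lie in $X_1$, and $K(\cdot,f)\approx K(\cdot,g)$ by Lemma \ref{dyadic}(b). By Lemma \ref{orbit} it suffices to exclude a representation $g=Tf+w$ with $T\in\LL$ and $w\in\Delta$. Suppose that one exists.

For $N\ge M\ge2$ write $f=f_-+f_\circ+f_+$, according to whether $k<N/M$, $N/M\le k\le MN$ or $k>MN$. With constants independent of $M$ and $N$,
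\[
\|Tf_-+w\|_{X_0}\lesssim(N/M)^{1/q_0-\theta},\qquad\|Tf_+\|_{X_1}\lesssim(MN)^{1/q_1-\theta}.
\]
Suppose that a function $y$ satisfies $|y|>g/4$ on a quarter of $I_{t_l}$ for $\nu\ge1$ indices $l\in[N,2N)$. Then $\|y\|_{p,q}\gtrsim\nu^{1/q}N^{-\theta}$ by Lemma \ref{dyadic}(a). We can therefore fix $M$ so large that, for each of the functions $Tf_-+w$ and $Tf_+$, there are at most $N/4$ such indices. For every other $l\in[N,2N)$ we have $|Tf_\circ|\ge g/2$ on half of $I_{t_l}$.

Since $p\le1$, there is consequently $c\in(0,1)$, independent of $N$, such that
\begin{equation}\label{group}
\sum_{N/M\le k\le MN}|Te_{s_k}|^p\ge c\,2^{-t_l}\quad\text{on half of }I_{t_l}
\end{equation}
for at least $N/2$ indices $l\in[N,2N)$. At least one of the following two cases occurs.

\emph{Case $q_1>p$.} Let $\rho$ be the function of Proposition \ref{several} for $L^{p,q_1}$. Take $t_l=l$, and choose $(s_k)$ so that
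\[
2^{s_{k+1}-s_k}\le\min_{N\le k^2}\rho(4^N).
\]
This choice does not depend on $T$. After dividing $T$ by a constant and decreasing $c$, we may assume that \eqref{group} holds and that $T$ has norm at most $1$ on $X_1$.

Let $N\ge M^2$, so that $k\ge N/M$ implies $N\le k^2$. Apply Proposition \ref{several} with $\Lambda=4^N$, with the sets $I_{s_k}$ for $N/M\le k\le MN$, and with $B=(0,4^N)$. Together with \eqref{group} it gives
\[
cN/4\le\sum_{N/M\le k\le MN}\int_B\min(|Te_{s_k}|,\Lambda)^p\lesssim(MN)^{p/q_1}.
\]
This is false for large $N$.

\emph{Case $q_0<p$.} Take $s_k=k$, $t_l=-l$ and $B_N=(0,2^{1-N})$. Integrating \eqref{group}, we find $k\ge N/M$ with $\int_{B_N}|Te_k|^p\ge c/(4M)$. The interval $I_k$ is a union of $2^k$ intervals $E$ of length one, and $|Te_k|^p\le2^{-k}\sum_E|T1_E|^p$. So one of them, say $E_N$, satisfies
\[
\int_{B_N}|T1_{E_N}|^p\ge\frac c{4M}.
\]
The intervals $E_N$ tend to infinity, so they are disjoint along a subsequence. This contradicts Proposition \ref{equi} for $L^{p,q_0}$.
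\end{proof}

\section{A description of Calder\'on--Mityagin couples of Lorentz spaces}\label{descr}

\begin{theorem}\label{main}
Let $\overline X=(L^{p_0,q_0},L^{p_1,q_1})$ be a couple of Lorentz spaces on $(0,\infty)$ with $(p_0,q_0)\ne(p_1,q_1)$. The following conditions are equivalent.
\begin{enumerate}
\item[(a)] $\overline X$ is a uniform Calder\'on--Mityagin couple.
\item[(b)] $\overline X$ is a Calder\'on--Mityagin couple.
\item[(c)] Every interpolation space for $\overline X$ is $K$-monotone.
\item[(d)] Every interpolation space for $\overline X$ is a $K$-space.
\item[(e)] Either $p_0\ne p_1$ and each of the two spaces is normable or is a Lebesgue space, or $p_0=p_1>1$ and $\max(q_0,q_1)\ge1$.
\end{enumerate}
\end{theorem}

\begin{proof}
The implications (a)$\Rightarrow$(b)$\Rightarrow$(c) and (d)$\Rightarrow$(c) are clear.

Let $X$ be an interpolation space. By the closed graph theorem, $\LL$ acts boundedly on $X$. It contains all multiplications by bounded functions, so $X$ has an equivalent lattice quasi-norm. Thus Theorem \ref{thAN} gives (c)$\Rightarrow$(d).

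It remains to prove (e)$\Rightarrow$(a) and (c)$\Rightarrow$(e). For $p_0\ne p_1$ these are Theorems \ref{positive} and \ref{off}. For $p_0=p_1\le1$, both (e) and (c) are false, the latter by Theorem \ref{diag}.

Finally, let $p_0=p_1>1$ and $q_0<q_1$. By Lemma \ref{dyadic}(a), the step functions form a copy of $(\ell^{q_0},\ell^{q_1})$. The operator $\Pi$ from Section \ref{pos} is a bounded projection onto this copy. If $q_1\ge1$, then (a) follows from Lemma \ref{step} and Theorem \ref{thACN}.

Conversely, assume (c). Let $f\ne0$ and $g$ be step functions with $K(\cdot,g)\le CK(\cdot,f)$. By Lemma \ref{orbit}, $g=Tf+w$ with $w\in\Delta$. Choose $n$ with $f_n\ne0$. The operator
\[
x\longmapsto\Pi\big(Tx+f_n^{-1}\langle x\rangle_nw\big)
\]
is bounded on both spaces, takes values in the step functions, and maps $f$ to $g$. So $(\ell^{q_0},\ell^{q_1})$ is a Calder\'on--Mityagin couple, and $q_1\ge1$ by Theorem \ref{thACN}.
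\end{proof}

\section{Applications}\label{appl}

We first record the case of weak type spaces.

\begin{corollary}
Let $0<p<r\le\infty$. Then $(L^{p,\infty},L^{r,\infty})$ is a Calder\'on--Mityagin couple if and only if $p>1$. In particular, some interpolation space between weak $L^1$ and $L^\infty$ is not $K$-monotone.
\end{corollary}

A non-locally convex Lebesgue endpoint, on the other hand, causes no such difficulty.

\begin{corollary}
Let $0<p\le1<r<\infty$ and $0<s\le\infty$. The interpolation spaces between $L^p$ and $L^{r,s}$ are exactly the $K$-spaces of this couple if and only if $s\ge1$.
\end{corollary}

Our last corollary concerns two natural ways of passing from Banach to quasi-Banach couples. The first is Cwikel's theorem quoted in the Introduction. The second is convexification, which transfers $K$-divisibility from Banach lattices to $L$-convex lattices \cite{AN}.

\begin{corollary}
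\textup{(a)} There is a uniform Calder\'on--Mityagin couple $\overline A$ of $L$-convex quasi-Banach lattices such that $(\overline A_{1/2,2},\overline A_{3/4,2})$ is not a Calder\'on--Mityagin couple.

\textup{(b)} There is a quasi-Banach lattice couple without the Calder\'on--Mityagin property whose $2$-convexification is a uniform Calder\'on--Mityagin couple of normable lattices.
\end{corollary}

\begin{proof}
For $\overline A=(L^{1/2},L^\infty)$, the couple in (a) is $(L^{1,2},L^2)$ by \cite[Chapter 5]{BL}. The $2$-convexification of the latter is $(L^{2,4},L^4)$. Apply Theorem \ref{main} to these three couples.
\end{proof}

\end{document}
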